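\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Strictly jammed packings of equal disks and their periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the jamming of a periodic packing of equal disks depends on the period. We construct a strictly jammed packing which can be unjammed once its unit cell is doubled, answering a question of Connelly, Shen, and Smith. More generally, we show that the periods on which a strictly jammed packing unjams can be prescribed by any system of rational Laurent polynomials in two variables which do not all vanish at $(1,1)$. For subsets of the triangular packing this is a complete classification.
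\end{abstract}

\maketitle

\section{Introduction}

Jammed packings of hard disks and spheres are a standard model of granular matter \cite{TS10}. This article concerns periodic packings of equal disks, and what their behavior in one unit cell says about their behavior in larger ones.

The question comes up whenever jamming is tested in practice. One chooses a period lattice and allows only motions which respect it, and the test becomes a linear program \cite{DTSC}. The strongest notion in the hierarchy of Torquato and Stillinger \cite{TS01} is \emph{strict} jamming, where the lattice may also deform so long as the area of its cell does not grow. A strictly jammed packing thus resists both shear and rearrangement within the cell. One might expect that nothing new happens when several cells are allowed to move independently, and Connelly conjectured as much \cite[p.~304]{Ross}.

Connelly, Shen, and Smith \cite{CSS} call a packing \emph{consistently} jammed if it is jammed for all of its periods. They disproved the conjecture for disks of two sizes, and for equal balls in three dimensions. They left open whether a strictly jammed packing of equal disks can fail to be consistently periodically jammed \cite[Section 5]{CSS}. They also showed by example that there is no bound on the index of the first sublattice on which a periodically jammed packing unjams.

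There is a parallel theory for periodic bar frameworks. Owen and Power \cite{OP,Power} studied the set of phases at which a framework flexes, its rigid unit mode spectrum, and the polynomials which can define it. Malestein and Theran \cite{MT} gave an algorithm to decide rigidity for all periods. For frameworks, where bars may cross and have any length, one can impose algebraic relations by linkages in the tradition of Kempe \cite{Kempe}. Recently Ma et al.\ \cite{Ma} realized every rational polyhedral cone as the cone of infinitesimal motions of a spherical code, by letting the dimension grow. Equal disks in the plane offer none of these freedoms.

In this note we show that they are nevertheless able to encode any system of linear recurrences on $\Z^2$ with rational coefficients. Our packings are obtained by removing disks from the triangular packing, a familiar source of jammed examples \cite{SST,TS10}. We first give an explicit packing which is strictly jammed but unjams on a sublattice of index two (Theorem~\ref{thm:example}). This answers the question of \cite{CSS}. We then determine exactly which families of sublattices can unjam a strictly jammed subset of the triangular packing (Theorems~\ref{thm:main} and~\ref{thm:converse}). For instance, the first failure can occur at any given index $m\ge2$, and a packing can be strictly jammed for every period and still admit a motion with bounded displacements. All of this happens at densities arbitrarily close to $\pi/\sqrt{12}$.

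\section{Periodic flexes and jamming}

We identify a packing of disks of diameter $1$ with its set of centers $P\subset\R^2$. A \emph{contact} is a pair $p,q\in P$ with $|p-q|=1$, and a \emph{period} is a lattice $\Lambda$ of rank two with $P+\Lambda=P$. All sublattices below have finite index.

The packing is \emph{periodically jammed} for $\Lambda$ if its only continuous motions through $\Lambda$-periodic packings are translations. It is \emph{strictly jammed} for $\Lambda$ if it has only rigid motions even when $\Lambda$ is allowed to vary continuously without increasing the area of its cell.

Call a map $u:P\to\R^2$ a \emph{strut flex} if
\begin{equation}\label{eq:flex}
\langle u(p)-u(q),\,p-q\rangle\ge0
\end{equation}
for every contact, and a \emph{flex} if equality holds for every contact. It is \emph{trivial} if it is the restriction of an infinitesimal rigid motion of the plane. We say that $u$ is \emph{affinely $\Lambda$-periodic} with \emph{strain} $A$ if $A$ is a linear map and
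\[
u(p+\lambda)=u(p)+A\lambda\qquad(p\in P,\ \lambda\in\Lambda).
\]
A \emph{positive stress} assigns to every contact a weight $\omega_{pq}=\omega_{qp}>0$ so that the forces on each disk balance, that is, $\sum_q\omega_{pq}(q-p)=0$.

We rely on the following standard criteria, which come from \cite{RW,DTSC,Connelly} and are collected in \cite[Sections 3 and 4]{CSS}.

\begin{theorem}\label{thm:criteria}
Let $P$ be a packing with period $\Lambda$.
\begin{enumerate}
\item $P$ is periodically jammed for $\Lambda$ if and only if every $\Lambda$-periodic strut flex is constant. In this case $P$ has a $\Lambda$-periodic positive stress.
\item $P$ is strictly jammed for $\Lambda$ if and only if every affinely $\Lambda$-periodic strut flex whose strain satisfies $\tr A\le0$ is trivial.
\end{enumerate}
\end{theorem}

\section{Vacancies and stresses}

Let $L$ be the triangular lattice with minimal distance $1$, and let $T\subset L$ be its triangular sublattice of index three, with minimal distance $\sqrt3$. We refer to the points of $T$ as \emph{sites}. The sites are the vertices of a tiling by equilateral triangles, and the centers of these triangles form the honeycomb $L\setminus T$. For a set $F\subset T$ of \emph{filled} sites, put
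\[
P_F=(L\setminus T)\cup F .
\]
The other sites are \emph{vacancies}. No two vacancies are neighbors in $L$, and this is enough to turn the inequalities \eqref{eq:flex} into equations.

\begin{lemma}\label{lem:stress}
Let $\Lambda\subset T$ be a period of $P_F$. Every affinely $\Lambda$-periodic strut flex of $P_F$ with $\tr A\le0$ is a flex.
\end{lemma}

\begin{proof}
Start with weight $1$ on every contact of $L$. For each vacancy, subtract $1$ on the six spokes joining it to its neighbors, and add $1$ on the six edges of the hexagon formed by these neighbors. No edge of such a hexagon ends at a site. Hence the resulting weights $\omega$ vanish on the spokes and are positive on all contacts of $P_F$.

At a vertex of a regular hexagon, the vector to the center is the sum of the vectors to the two adjacent vertices. So each modification keeps the forces balanced, and $\omega$ is a positive stress. The spokes and the edges of the hexagon have the same directions with the same multiplicities. So the modifications also preserve the sum
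\[
\sum\omega_{pq}\,(p-q)(p-q)^{\mathsf T}=\tfrac32\,[L:\Lambda]\,I,
\]
taken over the contacts modulo $\Lambda$.

Now write $u(p)=Ap+v(p)$ with $v$ periodic. The terms involving $v$ cancel by the balance of forces, and therefore
\[
\sum\omega_{pq}\langle u(p)-u(q),p-q\rangle=\tfrac32\,[L:\Lambda]\tr A\le0 .
\]
Every summand is nonnegative, so all of them vanish.
\end{proof}

\subsection{The potential of a flex}

Next we describe all flexes of $P_F$, periodic or not, by scalar functions. This is a form of the classical correspondence between flexes, parallel drawings and Maxwell liftings; compare \cite{CW}.

The \emph{star} of a site consists of the site and its six neighbors in $T$. Let $\cQ$ be the four-dimensional space of functions
\[
q(p)=c|p|^2+\langle b,p\rangle+a .
\]
A \emph{potential} for $F$ is a function $H:T\to\R$ which agrees with some element of $\cQ$ on the star of each filled site. We extend $H$ affinely over every triangle of $T$, and write $J$ for the rotation by a right angle.

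\begin{lemma}\label{lem:potential}
The formula $u(p)=J\nabla H(p)$, for $p\in L\setminus T$, gives a linear bijection between potentials modulo constants and flexes of $P_F$. The trivial flexes correspond to the restrictions of elements of $\cQ$.
\end{lemma}

\begin{proof}
Two points $p,p'$ of the honeycomb are in contact exactly when their triangles share an edge, and then $p-p'$ is perpendicular to this edge. Equality in \eqref{eq:flex} therefore says that $J^{-1}u(p)$ and $J^{-1}u(p')$ have the same component along the edge. Since the plane is simply connected, this holds for all edges if and only if $J^{-1}u$ is the gradient of a continuous function $H$ which is affine on each triangle. This proves the first statement when $F$ is empty.

The affine function which agrees with $c|p|^2+\langle b,p\rangle+a$ at the vertices of a triangle with circumcenter $p_0$ has gradient $2cp_0+b$. The fields $p\mapsto J(2cp+b)$ are precisely the infinitesimal rigid motions. Thus $H$ agrees with an element of $\cQ$ on the star of a site if and only if $u$ is trivial on the six surrounding points of the honeycomb. A disk together with its six neighbors is infinitesimally rigid, being a union of triangles joined along edges. So this is also the condition for $u$ to extend to that site as a flex, and the extension is unique. The same computation gives the second statement.
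\end{proof}

The zero set of a nonzero element of $\cQ$ lies in a circle or a line. Consequently an element of $\cQ$ is determined by its values on a \emph{rhombus}, by which we mean the four vertices of two adjacent triangles. Also, an element which vanishes at three collinear points is an affine function vanishing on their line.

\section{Bodies and joints}

From now on we use coordinates $(x,y)$ with respect to a basis of $T$ consisting of two shortest vectors at an angle of $60^\circ$. The neighbors of the origin in $T=\Z^2$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(-1,1)$. We call $y$ the \emph{height}.

Consider the hexagon
\[
D=\{(x,y)\in T:\ |x|,\ |y|,\ |x+y|\le3\},
\]
which has $37$ sites, and the lattice $\Gamma$ generated by $(4,3)$ and $\gamma=(-3,7)$. This is a triangular lattice of index $37$ in $T$. Measured in edges of $T$, its minimal distance is $\sqrt{37}$, while $D$ has diameter $6$. Hence the translates of $D$ by $\Gamma$ partition $T$. We call them \emph{tiles}, and call two tiles \emph{adjacent} if their centers are neighbors in $\Gamma$. The partition is invariant under rotation by $60^\circ$.

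The tile $D+\gamma$ lies \emph{above} $D$. The top row of $D$ and the bottom row of $D+\gamma$ are
\[
\{(x,3):-3\le x\le0\}\qquad\text{and}\qquad\{(x,4):-3\le x\le0\}.
\]
Take the two middle sites of either row. Their neighbors outside their own tile are exactly three sites of the other row. Indeed, for $(-2,3)$ and $(-1,3)$ these are $(-3,4)$, $(-2,4)$ and $(-1,4)$, and the other case is symmetric.

A \emph{layout} consists of the following data.
\begin{itemize}
\item A partition of the set of tiles into connected subsets, called \emph{bodies}.
\item A set of \emph{joints}. A joint is a pair of tiles in different bodies, one above the other, together with a choice of one of their two facing rows. The height of the chosen row is the \emph{height of the joint}.
\end{itemize}
To a layout we associate a set $F$, and so a packing. We fill every site whose star lies within a single body. For each joint we also fill the two middle sites of the row which was not chosen.

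\begin{lemma}\label{lem:layout}
A function $H:T\to\R$ is a potential for this set $F$ if and only if
\begin{enumerate}
\item on each body $B$ it agrees with a single element $q_B\in\cQ$, and
\item for each joint of height $h$ between bodies $B$ and $B'$, the difference $q_B-q_{B'}$ is a constant multiple of $y-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a potential. The stars of two neighboring sites share a rhombus, so the same element of $\cQ$ serves along any path of filled sites. The $19$ interior sites of a tile are filled, they are connected, and their stars cover the tile. Thus $H$ is given by one element of $\cQ$ on each tile.

Suppose that two adjacent tiles lie in the same body. By symmetry we may take them to be $D$ and $D+\gamma$. The sites $(-1,2)$, $(-1,3)$, $(-1,4)$, $(-1,5)$ have their stars in the union of the two tiles. They are therefore filled, and they connect the two interiors. This proves (1). Conversely, (1) implies the condition on $H$ at every site whose star lies in one body.

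Now assume (1), and consider a site which was filled for a joint between $B$ and $B'$. Its star contains a rhombus of its own tile. So the condition at this site says exactly that $q_B=q_{B'}$ at its two neighbors in the other tile. The two sites of the joint together say that $q_B-q_{B'}$ vanishes at three points of height $h$, and this is (2).
\end{proof}

\subsection{A packing which unjams on a double cell}

Write $[i,j]$ for the vector $i(4,3)+j(-3,7)$, and also for the tile centered there. The center has height $3i+7j$, and the tile above $[i,j]$ is $[i,j+1]$. Let $\Lambda$ be generated by $[5,0]$ and $[2,2]$. The ten tiles in
\begin{align*}
X&=\{[0,0],\,[1,0],\,[2,0],\,[3,0],\,[2,1]\},\\
G&=\{[4,0],\,[3,1],\,[4,1],\,[5,1],\,[6,1]\}
\end{align*}
represent all tiles modulo $\Lambda$. As bodies we take
\[
X_{m,n}=X+m[5,0]+n[2,2],\qquad
G_m=\bigcup_{n\in\Z}\bigl(G+m[5,0]+n[2,2]\bigr).
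\]
Each $G_m$ is connected, because $[6,1]$ is adjacent to $[6,2]=[4,0]+[2,2]$. As joints we take the translates by $\Lambda$ of the following three:
\begin{itemize}
\item between $[1,0]\in X_{0,0}$ and $[1,1]\in G_{-1}$, at height $6$;
\item between $[3,-1]\in G_0$ and $[3,0]\in X_{0,0}$, at height $6$;
\item between $[2,1]\in X_{0,0}$ and $[2,2]\in X_{0,1}$, at height $16$.
\end{itemize}
In each case the chosen row is the one belonging to $X_{0,0}$.

\begin{theorem}\label{thm:example}
The packing of equal disks given by this layout is strictly jammed for $\Lambda$. It is not periodically jammed for the sublattice of index two generated by $[5,0]$ and $[4,4]$.
\end{theorem}

\begin{proof}
We find all potentials from Lemma~\ref{lem:layout}. Set $a_{m,n}=6+15m+20n$. By the first two joints, $q_{G_m}-q_{G_{m-1}}$ vanishes on the line $y=a_{m,n}$ for every $n$. So all the $q_{G_m}$ coincide, and after subtracting a trivial flex we may assume that they are zero. The first two joints now say that
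\[
q_{X_{m,n}}=t_{m,n}\,(y-a_{m,n})
\]
for some numbers $t_{m,n}$. The third joint lies at height $a_{m,n}+10=a_{m,n+1}-10$, so it says that
\begin{equation}\label{eq:alternate}
t_{m,n+1}=-t_{m,n}.
\end{equation}
There are no other conditions. The corresponding flex vanishes inside each $G_m$, and equals $t_{m,n}J\nabla y$ inside $X_{m,n}$.

Let $u$ be an affinely $\Lambda$-periodic strut flex with $\tr A\le0$. It is a flex by Lemma~\ref{lem:stress}, and we normalize it as above. It is still affinely periodic and it vanishes on a nonempty $\Lambda$-invariant set of disks, so it is periodic. Hence $t_{m,n}$ is constant, and it is zero by \eqref{eq:alternate}. By Theorem~\ref{thm:criteria} the packing is strictly jammed.

On the other hand, $t_{m,n}=(-1)^n$ gives a nonconstant flex which is periodic for the stated sublattice.
\end{proof}

\section{Lever systems}

In the example, the graph of each function $q_{X_{m,n}}$ behaves like a lever pivoted at height $a_{m,n}$. We now set up this mechanism in general.

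A \emph{lever system} is a connected graph, possibly with multiple edges, on which $\Z^2$ acts freely with finitely many orbits of vertices and edges. Each edge $e$ has a rational height $h(e)$, and $h(e+k)=h(e)+k_2$ for $k=(k_1,k_2)\in\Z^2$. A \emph{state} assigns to each vertex $v$ an affine function $\varphi_v:\R\to\R$ so that
\[
\varphi_v(h(e))=\varphi_w(h(e))\qquad\text{for every edge }e=vw .
\]
The translate of a state by $k$ assigns the function $\varphi_v(y-k_2)$ to $v+k$. A \emph{weld} is a pair of edges with the same ends $v,w$ and different heights. It imposes exactly the condition $\varphi_v=\varphi_w$.

\subsection{Linear recurrences}

A Laurent polynomial $f=\sum_\ell c_\ell z^{\ell_1}w^{\ell_2}$ acts on functions $t$ on $\Z^2$ by $(ft)(k)=\sum_\ell c_\ell\,t(k+\ell)$. Fix $f_1,\dots,f_r\in\Q[z^{\pm1},w^{\pm1}]$, and let
\[
S=\{t:\Z^2\to\R\ :\ f_1t=\dots=f_rt=0\}.
\]
We say that a lever system \emph{encodes} $S$ if it has an orbit of vertices, called the \emph{ground}, with the following two properties.
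\begin{itemize}
\item In every state, all ground vertices carry the same function.
\item There is a linear bijection, commuting with translations, from $S$ to the states which vanish on the ground. Under it each $\varphi_v$ depends on only finitely many values of $t$.
\end{itemize}

\begin{lemma}\label{lem:encode}
There is a lever system which encodes $S$.
\end{lemma}

\begin{proof}
Introduce the partial sums of each expression $f_it$ as new unknown functions. This gives an equivalent system in finitely many unknowns $t^1=t,t^2,\dots$, each a finite linear combination of translates of $t$, in which every equation has at most three terms. By splitting terms we may assume that each equation has exactly three, with nonzero rational coefficients. The same unknown may appear more than once.

Take ground vertices $G_k$ for $k\in\Z^2$, and weld $G_k$ to $G_{k+(1,0)}$ and to $G_{k+(0,1)}$. Consider states which vanish on the ground. For each unknown $t^i$ and each $k$, add a vertex joined to $G_k$ at height $k_2$. Its function is a multiple of $y-k_2$, and we let its slope stand for $t^i(k)$.

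Now consider the instance $k=0$ of one of the equations, say
\[
c_1t_1+c_2t_2+c_3t_3=0,
\]
where $t_j$ is the slope of a vertex $X_j$ joined to the ground at height $a_j$. After scaling the equation we may assume that none of the numbers
\[
\rho_1=c_1,\qquad\rho_2=-c_2/4,\qquad\rho_3=c_3/3
\]
equals $1$. Choose a rational number $a\notin\{a_1,a_2,a_3\}$. For $j=1,2,3$ add a vertex $Y_j$, joined to $G_0$ at height $a$ and to $X_j$ at height
\[
h_j=\frac{a_j-\rho_ja}{1-\rho_j}.
\]
Since $h_j-a_j=\rho_j(h_j-a)\neq0$, these two edges say precisely that $\varphi_{Y_j}=\rho_jt_j(y-a)$.

Finally add a vertex $R$, joined to $Y_j$ at height $a+j$ for $j=1,2,3$. An affine function taking the values $j\rho_jt_j$ at these three heights exists if and only if
\[
\rho_1t_1-4\rho_2t_2+3\rho_3t_3=0,
\]
and then it is unique. This is the given equation. Adding all translates of these vertices and edges, for every equation, completes the construction.
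\end{proof}

\subsection{Removing crossings}

Call a lever system \emph{planar} if it has a piecewise linear embedding in $\R^2$ which commutes with the action of $\Z^2$. An affine function can take independent values at two different heights, so a single vertex can serve as a crossing.

\begin{lemma}\label{lem:planar}
There is a planar lever system which encodes $S$.
\end{lemma}

\begin{proof}
Start with the system of Lemma~\ref{lem:encode}. Replace each edge $vw$ by an edge $v'w'$ of the same height between two new vertices, and weld $v'$ to $v$ and $w'$ to $w$. This does not change the states. Choose the heights in the new welds so that their edges have distinct heights modulo $1$ whenever they lie in different orbits.

Place the vertices periodically and in general position, with each pair $v',w'$ very close to a generic point. Draw each edge $v'w'$ and each new weld as a straight segment. The segments $v'w'$ are so short that nothing crosses them. The other segments have irrational slopes, so each is disjoint from its own translates. Now replace the segment of each weld by two nearby polygonal arcs in general position. We obtain a periodic drawing with finitely many crossings per cell, each between two edges of different heights.

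Insert a new vertex at every crossing, and give each piece of a subdivided edge the height of that edge. Suppose the two edges through a new vertex have heights $h\ne h'$. Its function must take the value carried by the first edge at $h$, and the value carried by the second at $h'$. There is exactly one such affine function. So the states of the old and new systems correspond, and the new system is planar.
\end{proof}

\subsection{From levers to disks}

It remains to draw the system so that every joint sits at its prescribed height. This causes no difficulty, because Lemma~\ref{lem:layout} places no restriction on the shapes of the bodies.

\begin{lemma}\label{lem:realize}
For every planar lever system there are arbitrarily large integers $N$ for which some $NT$-periodic layout has the following properties.
\begin{enumerate}
\item Its bodies and joints correspond to the vertices and edges of the system, and translation by $Nk$ corresponds to translation by $k$.
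\item The joint corresponding to $e$ has height $Nh(e)+3$.
\item Its packing has $O(N)$ vacancies per cell of $NT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one edge $e$ from each orbit, an interior point of $e$, and a target point $c_e\in\Q^2$ of height $h(e)$. Take the targets distinct modulo $\Z^2$. Move the chosen points to their targets along generic paths, so that they stay distinct modulo $\Z^2$. This motion extends to a piecewise linear isotopy of the torus $\R^2/\Z^2$, which we lift to the plane. We may thus assume that each edge $e$ passes through a rational point $c_e$ of height $h(e)$. After a local adjustment it is a straight segment parallel to $\gamma$ near $c_e$.

Let $N$ be a large multiple of $37$ such that all points $Nc_e$ lie in $\Gamma$; note that $NT\subset\Gamma$. Scale the drawing by $N$, and delete from each edge the open segment between $Nc_e$ and $Nc_e+\gamma$. What remains is one tree for each vertex. Assign to a vertex those tiles whose centers have a closed Voronoi hexagon, in $\Gamma$, meeting its tree.

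Each of these sets of tiles is connected. For large $N$ they are disjoint. Indeed, different trees are far apart except along the straight pieces, and a line through $Nc_e$ in the direction $\gamma$ meets only hexagons centered on it. The tiles centered at $Nc_e$ and $Nc_e+\gamma$ belong to the two ends of $e$. We make them a joint, choosing the top row of the lower tile. This gives (2).

The tiles assigned so far form a connected doubly periodic set, so the connected components of the remaining tiles are finite. Add each component to one adjacent body, in a periodic way. This gives a layout satisfying (1). A vacancy can occur only in a tile which was assigned at the first step, or in a tile adjacent to one. There are $O(N)$ such tiles per cell, which gives (3).
\end{proof}

\section{Jamming on sublattices}

Given a basis $\lambda_1,\lambda_2$ of a lattice $\Lambda$, we identify a homomorphism $\chi:\Lambda\to\C^*$ with the point $(\chi(\lambda_1),\chi(\lambda_2))\in(\C^*)^2$. The characters of a quotient $\Lambda/\Lambda'$ then form a finite set of pairs of roots of unity, which always contains $(1,1)$.

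\subsection{Prescribing the periods}

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_r\in\Q[z^{\pm1},w^{\pm1}]$ and $\epsilon>0$. There is a subset $P$ of the triangular packing, of density greater than $\pi/\sqrt{12}-\epsilon$, together with a period $\Lambda$ and a basis of $\Lambda$, such that the following are equivalent for every sublattice $\Lambda'\subset\Lambda$.
\begin{enumerate}
\item $P$ is strictly jammed for $\Lambda'$.
\item $P$ is periodically jammed for $\Lambda'$.
\item No character of $\Lambda/\Lambda'$ is a common zero of $f_1,\dots,f_r$.
\end{enumerate}
In particular, $P$ is strictly jammed for $\Lambda$ if the $f_i$ do not all vanish at $(1,1)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:realize} to the system of Lemma~\ref{lem:planar}. Let $P$ be the resulting packing, and let $\Lambda=NT$ with the basis $(N,0)$, $(0,N)$. A cell contains $3N^2$ points of $L$, so the density is as stated when $N$ is large.

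By Lemma~\ref{lem:potential}, every flex of $P$ differs by a trivial flex from one whose potential vanishes on a chosen ground body. The lever system is connected, so by Lemma~\ref{lem:layout} every $q_B$ is then an affine function of $y$ alone. Write it as $\varphi_B((y-3)/N)$. The conditions at the joints say exactly that $(\varphi_B)$ is a state. It follows that the potential vanishes on all ground bodies, and that such potentials correspond to the elements $t\in S$. We denote the associated flex by $u_t$. The map $t\mapsto u_t$ is linear and injective, and it commutes with translations when $\Lambda$ is identified with $\Z^2$. Each $u_t$ vanishes inside the ground bodies.

Clearly (1) implies (2). Suppose that a character $\chi$ of $\Lambda/\Lambda'$ is a common zero. Then $f_i\chi=f_i(\chi)\chi=0$ for all $i$, so $t=\operatorname{Re}\chi$ is a nonzero $\Lambda'$-periodic element of $S$. The flex $u_t$ is $\Lambda'$-periodic and not constant. Thus (2) implies (3).

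Finally assume (3), and consider an affinely $\Lambda'$-periodic strut flex with $\tr A\le0$. By Lemma~\ref{lem:stress} it is a flex, so it differs from some $u_t$ by a trivial flex. Now $u_t$ is affinely $\Lambda'$-periodic and vanishes inside the ground bodies, so it is $\Lambda'$-periodic. Hence so is $t$, and we can expand $t=\sum a_\chi\chi$ in the characters of $\Lambda/\Lambda'$. The equations $f_it=0$ give $a_\chi f_i(\chi)=0$ for all $i$ and $\chi$. By (3) we get $t=0$, and (1) follows from Theorem~\ref{thm:criteria}.
\end{proof}

\begin{corollary}
Let $\Lambda_1,\dots,\Lambda_s$ be proper sublattices of $\Z^2$ with cyclic quotients. There is a packing of equal disks, strictly jammed for a period $\Lambda\cong\Z^2$, which fails to be jammed for a sublattice $\Lambda'$ exactly when $\Lambda'$ is contained in some $\Lambda_i$.

In particular, for every $m\ge2$ there is a packing of equal disks which is strictly jammed for all sublattices of $\Lambda$ of index less than $m$, and is not periodically jammed for one of index $m$.
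\end{corollary}

\begin{proof}
The characters whose kernel is one of the $\Lambda_i$ form a finite set which does not contain $(1,1)$. Each $\Lambda_i$ occurs as a kernel, because its quotient is cyclic. This set is invariant under Galois conjugation, so it is the common zero set of finitely many rational polynomials. Apply Theorem~\ref{thm:main}. For the last statement take $\Lambda_1=m\Z\times\Z$.
\end{proof}

Even a test of all periods can miss a motion in which no disk travels far.

\begin{corollary}
There is a consistently strictly jammed packing of equal disks which admits a nonrigid continuous motion, through packings, with uniformly bounded velocities.
\end{corollary}

\begin{proof}
Take $f_1=5z^2-6z+5$ and $f_2=w-1$ in Theorem~\ref{thm:main}. The roots $\zeta=(3+4i)/5$ and $\bar\zeta$ of $f_1$ are not algebraic integers, so they are not roots of unity. Hence $P$ is strictly jammed for every sublattice of $\Lambda$. Every period of $P$ contains such a sublattice, so $P$ is strictly jammed for every period.

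Since $|\zeta|=1$, the function $t(k)=\operatorname{Re}\zeta^{k_1}$ is a bounded nonzero element of $S$. Each value of $u_t$ depends linearly on finitely many values of $t$, in a way that commutes with translations. So $u_t$ is bounded. Consider the motion $p\mapsto p+s\,u_t(p)$. The squared length of a contact becomes $1+s^2|u_t(p)-u_t(q)|^2$. All other distances start at $\sqrt3$ or more. So for small $s$ the motion passes through packings. It fixes the disks inside the ground bodies and moves some others.
\end{proof}

\subsection{The converse}

We now check that Theorem~\ref{thm:main} accounts for everything that can happen inside the triangular packing. The reduction to characters is the one used in \cite{OP,CSS}. The additional point is that the trivial character can be excluded by polynomial equations.

\begin{theorem}\label{thm:converse}
Let $P\subset L$ be strictly jammed for a period $\Lambda$, and fix a basis of $\Lambda$. There are $f_1,\dots,f_r\in\Q[z^{\pm1},w^{\pm1}]$, not all vanishing at $(1,1)$, such that $P$ is periodically jammed for $\Lambda'\subset\Lambda$ if and only if no character of $\Lambda/\Lambda'$ is a common zero.
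\end{theorem}

\begin{proof}
We allow complex flexes, extending the inner product bilinearly. Let $V\subset(\C^*)^2$ be the set of $\chi$ for which there is a nonzero flex with
\[
u(p+\lambda)=\chi(\lambda)u(p)\qquad(p\in P,\ \lambda\in\Lambda).
\]
Choose a finite set $P_0$ of representatives of $P/\Lambda$, and write the values of $u$ on $P_0$ in a basis of $L$. The flex equations then have coefficients in $\Q[z^{\pm1},w^{\pm1}]$. So $V$ is the zero set of an ideal $I$ of this ring, generated by minors.

By Theorem~\ref{thm:criteria}, $P$ has a $\Lambda$-periodic positive stress. Summing \eqref{eq:flex} against it shows that every $\Lambda'$-periodic strut flex is a flex. Such a flex decomposes according to the characters of $\Lambda/\Lambda'$, and its component for the trivial character is constant. Hence $P$ is periodically jammed for $\Lambda'$ exactly when no character of $\Lambda/\Lambda'$ lies in $V\setminus\{(1,1)\}$.

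We claim that $(1,1)$ is an isolated point of $V$. Otherwise there are nonzero flexes $u_n$ belonging to characters $\lambda\mapsto e^{\langle\xi_n,\lambda\rangle}$, where $\xi_n\in\C^2$ is nonzero and tends to $0$. Fix $p_0\in P_0$, put $v_n=u_n-u_n(p_0)$, and scale $u_n$ so that
\begin{equation}\label{eq:norm}
\max_{p\in P_0}|v_n(p)|+|\xi_n|\,|u_n(p_0)|=1 .
\end{equation}
Pass to a subsequence along which $\xi_n/|\xi_n|\to\xi$, $|\xi_n|u_n(p_0)\to b$, and $v_n$ converges on $P_0$. From
\[
v_n(p+\lambda)-v_n(p)=\bigl(e^{\langle\xi_n,\lambda\rangle}-1\bigr)\bigl(v_n(p)+u_n(p_0)\bigr)
\]
we see that $v_n$ converges on all of $P$. The limit is a flex $v$ with $v(p_0)=0$ and
\[
v(p+\lambda)-v(p)=\langle\xi,\lambda\rangle\,b .
\]
The real and imaginary parts of $v$ are affinely $\Lambda$-periodic flexes. After a change of sign each has $\tr A\le0$, so each is trivial. The strain of $v$ is therefore a skew-symmetric $2\times2$ matrix of rank at most one, and so it is zero. Thus $b=0$ and $v$ is constant, whence $v=0$. This contradicts \eqref{eq:norm}.

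It follows that $V\setminus\{(1,1)\}$ is Zariski closed. It is then the zero set of the saturation of $I$ by the ideal $(z-1,w-1)$, and we take $f_1,\dots,f_r$ to be generators of this saturation.
\end{proof}

\section{Concluding remarks}

We have not tried to make the packing of Theorem~\ref{thm:example} small. Its cell contains $1110$ points of $L$, while the example with unequal disks in \cite{CSS} has three disks per cell. What is the least number of equal disks per cell in a strictly jammed packing which is not consistently jammed?

The proof of Theorem~\ref{thm:converse} applies to every strictly jammed packing of disks, if the polynomials are allowed real coefficients. Our construction stays inside a lattice and produces only rational ones. We do not know whether other packings of equal disks give further families of sublattices.

Finally, our examples depend on exact coincidences, such as the equal lever arms behind \eqref{eq:alternate}. They do not show whether the disordered packings of equal disks found in simulations are consistently jammed with high probability.

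\end{document}
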